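# Optimal moment conditions in the central limit theorem for entropic optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigot, Cazelles and Papadakis proved a central limit theorem for the empirical entropic transport cost on finite spaces. It has since been extended to bounded costs, and to the quadratic cost with sub-Gaussian marginals. We determine how much integrability it needs. For the cost $|x-y|^p$ on $\mathbb R^d$, the critical number of moments is $\max\{2p,\,d,\,pd/2\}$. For an arbitrary measurable cost $c\ge0$, integrability of $e^{c/\varepsilon}$ suffices, and the constant $1/\varepsilon$ is optimal. We also find the optimal dependence on $\varepsilon$ in the parametric rate for the quadratic cost in dimension $d>4$.

## 1. Introduction

Let $\mu,\nu$ be probability measures on Polish spaces, let $c\ge0$ be a Borel function in $L^1(\mu\otimes\nu)$, and let $\varepsilon>0$. The entropic transport cost is
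$$S_\varepsilon(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi+\varepsilon\,\mathrm{KL}(\pi\,|\,\mu\otimes\nu).$$
Write $\mu h=\int h\,d\mu$ and $(f\oplus g)(x,y)=f(x)+g(y)$. The minimizer $\pi$ has density $\xi=e^{(f\oplus g-c)/\varepsilon}$ with respect to $\mu\otimes\nu$. We normalize the potentials $f,g$ by $\mu f=\nu g$.

Let $\mu_n,\nu_m$ be the empirical measures of independent i.i.d. samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_m\sim\nu$. The central limit theorem (CLT) asserts that, as $n,m\to\infty$ with $m/(n+m)\to\gamma$,
$$\sqrt{\tfrac{nm}{n+m}}\,\big(S_\varepsilon(\mu_n,\nu_m)-S_\varepsilon(\mu,\nu)\big)\Rightarrow N\big(0,\ \gamma\operatorname{Var}_\mu f+(1-\gamma)\operatorname{Var}_\nu g\big).\tag{1}$$

### Previous results

The CLT (1) is known in the following settings.

- Finite spaces: Bigot, Cazelles and Papadakis [1]; see also [2].
- Countable spaces, under summability conditions on $\sqrt{\mu(x)}$ and $\sqrt{\nu(y)}$ together with exponential moment conditions: Hundrieser, Klatt and Munk [3].
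- The quadratic cost with sub-Gaussian marginals: del Barrio, González-Sanz, Loubes and Niles-Weed [4], and Goldfeld, Kato, Rioux and Sadhu [5]. Mena and Niles-Weed [6] had proved the version centered at the expectation.
- Bounded measurable costs: González-Sanz and Hundrieser [7], who leave unbounded costs as an open problem.

The recent CLT of González-Sanz, Nutz and Stromme [8] allows other regularizers but assumes compact supports. Han and Wiesel [9] obtain sample complexity bounds for radial costs under exponential tail decay.

For compactly supported marginals, the known bounds of order $n^{-1/2}$ carry the factor $\varepsilon^{-\lfloor d/2\rfloor}$ for the quadratic cost [10], and $\varepsilon^{-d/2}$ for Lipschitz costs [11, 8], where $d$ may be an intrinsic dimension. Groppe and Hundrieser [12] give related bounds, which are free of $\varepsilon$ in low dimension.

### New results

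Put $r_{n,m}=n^{-1/2}+m^{-1/2}$ and
$$R=R_{n,m}=S_\varepsilon(\mu_n,\nu_m)-\mu_nf-\nu_mg .$$
We prove the linearization
$$f\in L^2(\mu),\qquad g\in L^2(\nu),\qquad \mathbb E|R_{n,m}|=o(r_{n,m})\quad\text{as }n\wedge m\to\infty.\tag{L}$$
Since $S_\varepsilon(\mu,\nu)=\mu f+\nu g$, property (L) implies (1) for every $\gamma\in[0,1]$.

For $p>0$ and $d\ge1$, set $s=\min(p,2)$ and, for $L\ge1$,
$$q_*=\max\{2p,\ pd/s\}=\max\{2p,\ d,\ pd/2\},\qquad 
\Gamma(L)=\begin{cases}L,&d<2s,\\ L\log(eL),&d=2s,\\ L^{d/(2s)},&d>2s.\end{cases}$$

**Theorem 1 (Euclidean costs).** Let $c(x,y)=|x-y|^p$ on $\mathbb R^d$, and fix $\varepsilon>0$.

(a) Property (L) holds if $\mu$ and $\nu$ have finite moments of some order $q>q_*$. More generally, it holds if
$$\sum_{k\ge1}\Gamma(2^{kp})\sqrt{\tau_k}<\infty,\qquad \tau_k=\mu(|x|>2^{k-1})+\nu(|y|>2^{k-1}).\tag{T}$$

(b) Under (T), the Sinkhorn divergence $S_\varepsilon(\mu,\nu)-\frac12S_\varepsilon(\mu,\mu)-\frac12S_\varepsilon(\nu,\nu)$ also satisfies (L) and (1), with $f-f^\mu$ and $g-f^\nu$ in place of $f$ and $g$. Here $f^\mu$ and $f^\nu$ are the potentials of $(\mu,\mu)$ and $(\nu,\nu)$.

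(c) There exist $\mu,\nu$ with finite moments of order $2p$ and of every order $q<q_*$ such that
$$\sqrt n\,\big(S_\varepsilon(\mu_n,\nu_n)-S_\varepsilon(\mu,\nu)\big)\to+\infty\quad\text{in probability along a subsequence.}\tag{2}$$

For the quadratic cost, sub-Gaussianity is thus replaced by a moment of order greater than $\max(4,d)$, and this exponent is optimal. For $p\neq2$, the results listed above do not cover even Gaussian marginals.

**Theorem 2 (arbitrary costs).**

(a) If $\int e^{c/\varepsilon}\,d\mu\,d\nu<\infty$, then (L) holds.

(b) There are a countable metric space with metric $c$ and a measure $\mu=\nu$ on it such that $\int e^{\lambda c/\varepsilon}d\mu\,d\nu<\infty$ for all $\lambda<1$, and (2) holds.

Under the hypotheses of Theorem 1(a) or 2(a), the one-sample CLT also holds, and the plug-in estimator of the variance in (1) is consistent (Lemma 5).

**Theorem 3 (dependence on $\varepsilon$).** Let $c=|x-y|^p$, let $\mu,\nu$ be supported in the unit ball of $\mathbb R^d$, and let $0<\varepsilon\le1$. Then
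$$\mathbb E|S_\varepsilon(\mu_n,\nu_m)-S_\varepsilon(\mu,\nu)|\le C_{d,p}\,\varepsilon\,\Gamma(1/\varepsilon)\,r_{n,m}.$$
If $p\le2$ and $d>2p$, the factor $\varepsilon\Gamma(1/\varepsilon)=\varepsilon^{1-d/(2p)}$ has optimal order as $\varepsilon\to0$, among bounds of this form valid for all $n,m,\mu,\nu$.

For the quadratic cost and $d>4$, this replaces $\varepsilon^{-\lfloor d/2\rfloor}$ by $\varepsilon^{1-d/4}$.

When $d\le2s$, Theorem 1 shows that $q$ moments guarantee the CLT if and only if $q>2p$. When $d>2s$, we do not decide whether a moment of order exactly $q_*$ suffices. We also do not treat the second-order limit of the Sinkhorn divergence at $\mu=\nu$, for which see [1, 13, 14].

### Methods and credit

We bound the bias without a spectral gap for the full problem; the lack of such a gap is the main obstacle identified in [7].

Theorem 2 refines the concavity argument of [11, 8] by retaining the nonlinear remainder. Theorem 3 starts from Bronshtein's entropy bound, used as in [10, 12, 15]. Below the scale $\varepsilon$, we replace that bound by an estimate for cones of positive kernels. This step uses Minty's change of variables, which appears in entropic transport in [16]. For Theorem 1 we cut the optimal plan into bounded pieces, as Staudt and Hundrieser [17] do for unregularized transport. We then glue the pieces by an inequality that loses nothing at the population level. The central piece is treated by the strong concavity argument of Rigollet and Stromme [18].

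Throughout, $C$ and $\kappa$ denote positive constants that may change from line to line.

## 2. Preliminaries

Replacing $c$ by $c/\varepsilon$, or dilating $\mathbb R^d$, we take $\varepsilon=1$ and write $S=S_1$. Condition (T) is invariant under dilations.

We use the following standard facts [19, Theorems 4.2 and 4.7]. The normalized potentials exist, are integrable and a.e. unique, and satisfy $S(\mu,\nu)=\mu f+\nu g$. Any coupling with density $e^{f'\oplus g'-c}$ is optimal. Finally, for all integrable $f',g'$, weak duality gives
$$S(\mu,\nu)\ge\mu f'+\nu g'-\log\!\int e^{f'\oplus g'-c}d\mu\,d\nu\ \ge\ \mu f'+\nu g'+1-\int e^{f'\oplus g'-c}d\mu\,d\nu.\tag{3}$$
After deleting null sets, $\int\xi(x,y)\,d\nu(y)=\int\xi(x,y)\,d\mu(x)=1$ everywhere. Put $A(x)=\int c(x,y)\,d\nu(y)$ and $A'(y)=\int c(x,y)\,d\mu(x)$.

**Lemma 4.** We have $f\le A$ and $g\le A'$. For every convex nondecreasing $\Psi:[0,\infty)\to[0,\infty)$, both $\mu\Psi(|f|)$ and $\nu\Psi(|g|)$ are at most $2\int\Psi(c)\,d\mu\,d\nu$.

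*Proof.* By Jensen's inequality and $\nu g=S/2\ge0$, we have $f=-\log\int e^{g-c}d\nu\le A$. Likewise $g\le A'$. Since $\log\xi\le f\oplus A'$,
$$0\le\int\xi\log\xi\,d\nu\le f+\int A'\xi\,d\nu.$$
Thus $\Psi(|f|)\le\Psi(A)+\Psi(\int A'\xi\,d\nu)$. Integrate and apply Jensen's inequality. The bound for $g$ is symmetric. ∎

In particular, $f$ and $g$ are square integrable when $c$ is.

Hats denote the corresponding objects for $(\mu_n,\nu_m)$. On the sample points put $u=\hat f-f$, $v=\hat g-g$ and $z=u\oplus v$. Then $R=\mu_nu+\nu_mv$, and $\xi e^z$ is the density of $\hat\pi$. Let $\omega(t)=e^t-1-t$. The marginal constraints on $\hat\pi$ give
$$\begin{aligned}D:=R+\int(\xi-1)\,d\mu_nd\nu_m&=\int\big[(1-\xi)z-\xi\,\omega(z)\big]d\mu_nd\nu_m\\&=\int\xi\,(ze^z-e^z+1)\,d\mu_nd\nu_m\ \ge0.\end{aligned}\tag{4}$$
For independent samples it follows that
$$\mathbb ER=\mathbb ED=\mathbb ES(\mu_n,\nu_m)-S(\mu,\nu)\ge0,\qquad\text{so}\qquad\mathbb E|R|\le2\,\mathbb ER_+ .\tag{5}$$

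**Lemma 5.** Suppose $c\in L^2(\mu\otimes\nu)$.

(i) If $\mathbb ED\to0$, then $\mathbb E[\mu_nu^2+\nu_mv^2]\to0$. In particular, $\operatorname{Var}_{\mu_n}\hat f\to\operatorname{Var}_\mu f$ and $\operatorname{Var}_{\nu_m}\hat g\to\operatorname{Var}_\nu g$ in probability.

(ii) If (L) holds, then $\sqrt n\,(S(\mu_n,\nu)-S(\mu,\nu))\Rightarrow N(0,\operatorname{Var}_\mu f)$.

*Proof.* (i) The function $te^t-e^t+1$ is bounded away from zero outside each neighborhood of $0$. The variable $\xi(X_1,Y_1)$ is positive and its law is fixed. So (4) and exchangeability give $z(X_1,Y_1)\to0$ in probability.

By de la Vallée-Poussin's theorem, choose $\Psi$ as in Lemma 4 with $\Psi(t)/t^2\to\infty$ and $\int\Psi(c)\,d\mu\,d\nu<\infty$. Lemma 4 for the empirical measures gives $\mathbb E\Psi(|\hat f(X_1)|)\le2\int\Psi(c)\,d\mu\,d\nu$, and similarly for $\hat g$. Hence $z(X_1,Y_1)^2$ is uniformly integrable, and $\mathbb E\int z^2d\mu_nd\nu_m\to0$. Finally,
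$$\mu_nu^2+\nu_mv^2\le\int z^2d\mu_nd\nu_m+\tfrac12(\mu_nu-\nu_mv)^2,$$
and the normalization gives $\mu_nu-\nu_mv=\nu_mg-\mu_nf\to0$ in $L^2$.

(ii) Apply (3) to $(\mu_n,\nu)$ with the pair $(f,g)$, and to $(\mu_n,\nu_n)$ with the potentials of $(\mu_n,\nu)$. This gives
$$0\le S(\mu_n,\nu)-\mu_nf-\nu g\le\mathbb E[R_{n,n}\mid X_1,\dots,X_n],$$
and the right side is $o(n^{-1/2})$ in $L^1$. ∎

## 3. Arbitrary costs: proof of Theorem 2(a)

Write $\xi_y=\xi(\cdot,y)$ and define
$$W(x)=\int e^{c(x,y)}d\nu(y),\qquad W'(y)=\int e^{c(x,y)}d\mu(x),\qquad G(y)^2=W'(y)\,\mu(W\xi_y).$$
By Cauchy–Schwarz, $\nu G\le\int e^c\,d\mu\,d\nu<\infty$. Lemma 4 and Jensen's inequality give $e^f\le W$ and $e^g\le W'$. Therefore
$$\mu(\xi_y^2)\le e^{g(y)}\mu(W\xi_y)\le G(y)^2.\tag{6}$$
Put $h=1+(\hat A-f)_+$ and $h'=1+(\hat A'-g)_+$. The function $h$ depends only on the $Y$-sample, and $h'$ only on the $X$-sample. By Lemma 4, $1+u_+\le h$ and $1+v_+\le h'$ on the sample points.

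**Step 1: a pointwise bound.** We have
$$\omega(z)\ge(-z-1)_+\ge(v_--h)_++(u_--h')_+ .$$
Indeed, if both terms on the right are positive, then $u,v<0$ and their sum is at most $-z-2$. If only one is positive, it is at most $-z-1$.

Hence (4) gives $D\le\nu_mU+\mu_nU'$, where
$$U(y)=v(y)(1-\mu_n\xi_y)-\mu_n\big[\xi_y\,(v_-(y)-h)_+\big]$$
and $U'$ is defined symmetrically. If $v(y)\ge-1$, then $U(y)\le|v(y)|\,|(\mu_n-\mu)\xi_y|$. If $v(y)=-T<-1$, write $T=T\wedge h+(T-h)_+$ to get
$$U(y)=(\mu_n-\mu)[\xi_y(T\wedge h)]-\mu[\xi_y(T-h)_+].$$
In all cases $U\le(1\wedge|v|)(Z_1+Z_2)$, where
$$Z_1(y)=h'(y)\,|(\mu_n-\mu)\xi_y|,\qquad Z_2(y)=\sup_{T\ge0}\big|(\mu_n-\mu)[\xi_y(T\wedge h)]\big|.$$

**Step 2: moment bounds.** Let $\theta=\mathbb E[(1\wedge|v(Y_1)|)^4\mid Y_1]^{1/4}\le1$.

For fixed $y$ we have $\mathbb Ee^{\hat A'(y)}\le W'(y)$ and $W'(y)e^{-g(y)}\ge1$. Thus $(\mathbb Eh'(y)^4)^{1/4}\le C(W'(y)e^{-g(y)})^{1/2}$. Hölder's inequality with exponents $4,4,2$ and the first inequality in (6) give
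$$\mathbb E\big[(1\wedge|v(Y_1)|)Z_1(Y_1)\mid Y_1\big]\le Cn^{-1/2}\theta\,G(Y_1).$$

To bound $Z_2$, condition on the $Y$-sample and symmetrize with independent signs $\sigma_i$. Order the $X_i$ by increasing $h(X_i)$. The multipliers $1\wedge(T/h(X_i))$ are then nonincreasing. By Abel summation, the symmetrized supremum is at most $n^{-1}\max_k|\sum_{i\le k}\sigma_i(\xi_yh)(X_i)|$. Doob's inequality yields
$$\mathbb E[Z_2(Y_1)^2\mid Y_1,\dots,Y_m]\le16\,n^{-1}\mu(\xi_{Y_1}^2h^2).$$
By convexity,
$$\mathbb E[e^{\hat A(x)}\mid Y_1=y]\le\tfrac1me^{c(x,y)}+\tfrac{m-1}mW(x)\le e^{c(x,y)}W(x).$$
Hence $\mathbb E[h(x)^2\mid Y_1=y]\le Ce^{c(x,y)-f(x)}W(x)$. Since $\xi e^{c-f}=e^g\le W'$, we obtain $\mathbb E[Z_2(Y_1)^2\mid Y_1]\le CG(Y_1)^2/n$. Combining the two bounds and using exchangeability,
$$\mathbb E\,\nu_mU=\mathbb EU(Y_1)\le Cn^{-1/2}\,\mathbb E[\theta\,G(Y_1)].\tag{7}$$

**Step 3: conclusion.** Inequality (7) and its symmetric version give $\mathbb ED=O(r_{n,m})$. By Lemma 5(i), $\theta\to0$ in probability. Dominated convergence in (7) and in its symmetric version now gives $\mathbb ED=o(r_{n,m})$.

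It remains to bound $D-R=\int\xi\,d(\mu_n-\mu)\,d(\nu_m-\nu)$. Split $\xi$ at a level $T$. The part $\xi1_{\xi\le T}$ contributes at most $T/\sqrt{nm}$ in $L^2$. The other part contributes at most
$$2n^{-1/2}\int\|\xi_y1_{\xi_y>T}\|_{L^2(\mu)}\,d\nu(y)$$
in $L^1$. By (6), this integral tends to $0$ as $T\to\infty$. Since $D\ge0$, we conclude that $\mathbb E|R|=o(r_{n,m})$. ∎

## 4. The complexity of entropic potentials

In this section $B$ is the closed unit ball of $\mathbb R^d$, and $c=L|x-y|^p$ with $L\ge1$. Constants depend only on $d$ and $p$, and $\sigma=(\sigma_i)$ is a vector of independent uniform signs. For a nonzero finite positive measure $\rho$ on $B$ define
$$f_\rho(x)=-\log\int e^{-c(x,y)}d\rho(y)\quad(x\in B),\qquad\mathcal F_L=\{f_\rho:f_\rho(0)=0\}.$$
All functions in $\mathcal F_L$ are bounded by $2^pL$.

**Proposition 6.** For all $x_1,\dots,x_n\in B$ and $w\in[0,\infty)^n$,
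$$\mathbb E\sup_{f\in\mathcal F_L}\Big|\sum_i\sigma_iw_if(x_i)\Big|\le C\,\Gamma(L)\,|w|,$$
where $|w|$ is the Euclidean norm.

We first prove a lemma about cones.

**Lemma 7.** Let $T\subset[0,\infty)^n$ be a set of unit vectors, and let $K,\beta\ge1$. Suppose that for each $0<\eta\le1$, $T$ is covered by at most $K\eta^{-\beta}$ sets of diameter at most $\eta$. If $\mathcal C$ is the closed convex cone generated by $T$, then
$$\mathbb E\sup\{|\langle\sigma,h\rangle|:h\in\mathcal C,\ |h|\le1\}\le C_\beta\sqrt K .$$

*Proof.* By monotone convergence we may assume that $T$ is finite. For $0\le j\le J$, choose a $2^{-j-2}$-net $T_j\subset T$ with $|T_j|\le K2^{(j+2)\beta}$, where $J$ is so large that $T_J=T$. For $j\ge1$, give each $t\in T_j$ a parent $t^-\in T_{j-1}$ with $|t-t^-|\le2^{-j-1}$. At level $0$, put $t^-=0$. Two points of $T$ with the same ancestor in $T_0$ are at distance at most $1$, so their inner product is at least $1/2$.

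Let $h=\sum_{t\in T}\rho(t)t$ with $\rho\ge0$ and $|h|\le1$. For $t\in T_j$, let $\rho_j(t)$ be the total weight of its descendants in $T_J$. All inner products in $T$ are nonnegative, so $\|\rho_0\|_2^2\le2$.

Put $r=2\beta\ge2$, and let $r'$ be the conjugate exponent. Splitting nonnegative weights does not increase the $\ell^{r'}$ norm. Hence
$$\|\rho_j\|_{r'}\le\|\rho_0\|_{r'}\le\sqrt2\,|T_0|^{1/2-1/r}\le C_\beta K^{1/2-1/r}.$$
By Khintchine's inequality,
$$\mathbb E\Big(\sum_{t\in T_j}|\langle\sigma,t-t^-\rangle|^r\Big)^{1/r}\le C_\beta2^{-j}|T_j|^{1/r}\le C_\beta2^{-j/2}K^{1/r}.$$
Since $h=\sum_j\sum_{t\in T_j}\rho_j(t)(t-t^-)$, Hölder's inequality and summation over $j$ finish the proof. ∎

*Proof of Proposition 6.* We may assume $|w|=1$ and all $w_i>0$. Put $K=L^{d/s}$, so that $\sqrt K\le\Gamma(L)$.

**Step 1: smoothing.** The function $|\cdot|^p$ is $s$-Hölder if $s\le1$, and has a locally $(s-1)$-Hölder gradient if $s>1$. Convolve it with an even, compactly supported mollifier of width $t\le1$. On bounded sets this changes it by $O(t^s)$, and the first and second derivatives of the result are $O(t^{s-2})$. Taking $t=\kappa(\delta/L)^{1/s}$, we obtain for each $0<\delta\le L$ a smooth cost $\tilde c$ such that, on $B\times B$,
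$$|c-\tilde c|\le\delta,\qquad|\nabla\tilde c|,\ \|\nabla^2\tilde c\|\le\Lambda:=C\delta(L/\delta)^{2/s}.\tag{8}$$

**Step 2: scales larger than one.** For $f_\rho\in\mathcal F_L$, define $\tilde f_\rho$ using $\tilde c$ in place of $c$. Then $|f_\rho-\tilde f_\rho|\le\delta$. The function
$$\tfrac\Lambda2|x|^2-\tilde f_\rho(x)=\log\int e^{\Lambda|x|^2/2-\tilde c(x,y)}d\rho(y)$$
is convex, $2\Lambda$-Lipschitz, and bounded by $C\Lambda$.

Bronshtein's theorem [20, Corollary 2.7.10] states that the convex $1$-Lipschitz functions on $B$ bounded by $1$ have a uniform $\eta$-net of log-cardinality at most $C\eta^{-d/2}$. Consequently, for $0<\delta\le L$, the class $\mathcal F_L$ contains a uniform $\delta$-net $\mathcal N_\delta$ with $\log|\mathcal N_\delta|\le C(L/\delta)^{d/s}$. Chaining along the nets $\mathcal N_{2^j}$ gives
$$\mathbb E\max_{f_0\in\mathcal N_1}\Big|\sum_i\sigma_iw_if_0(x_i)\Big|\le C\sum_{1\le2^j\le L}2^j(L2^{-j})^{d/(2s)}\le C\Gamma(L).\tag{9}$$

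**Step 3: covering the kernels.** Fix $f_0\in\mathcal N_1$. Let $k_y$ be the positive unit vector proportional to $(w_ie^{f_0(x_i)-c(x_i,y)})_i$, and let $P_y(i)=k_y(i)^2$. The inequality $(\sqrt a-\sqrt b)^2\le\frac12(a-b)\log(a/b)$ gives
$$|k_y-k_{y'}|^2\le\sum_i(P_y(i)-P_{y'}(i))\big(c(x_i,y')-c(x_i,y)\big).$$
For $0<\eta\le1$, take $\delta=\eta^2/8$ in (8), and put
$$M(y)=\sum_iP_y(i)\nabla_y\tilde c(x_i,y),\qquad\Phi(y)=2y-M(y)/\Lambda.$$
Replace $c$ by $\tilde c$, and use Taylor's formula at $y$ for the $P_y$ term and at $y'$ for the $P_{y'}$ term. This yields
$$\begin{aligned}|k_y-k_{y'}|^2&\le4\delta+\Lambda|y-y'|^2-\langle M(y)-M(y'),y-y'\rangle\\
&=4\delta+\Lambda\big(\langle\Phi(y)-\Phi(y'),y-y'\rangle-|y-y'|^2\big)\\&\le4\delta+\tfrac\Lambda4|\Phi(y)-\Phi(y')|^2.\end{aligned}$$
The map $\Phi$ takes values in $3B$. Cover $3B$ by $C(\Lambda/\delta)^{d/2}$ sets of diameter at most $4\sqrt{\delta/\Lambda}$. It follows that $\{k_y:y\in B\}$ is covered by $CK\eta^{-2d/s}$ sets of diameter at most $\eta$.

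**Step 4: scales smaller than one.** Let
$$Z_{f_0}=\sup\Big\{\Big|\sum_i\sigma_iw_i(f_0-f)(x_i)\Big|:f\in\mathcal F_L,\ \|f-f_0\|_\infty\le1\Big\}.$$
For such an $f$, the vector $h_i=w_ie^{(f_0-f)(x_i)}$ lies in the closed convex cone generated by the $k_y$, and $|h|\le e$. Moreover $w_i(f_0-f)(x_i)=\phi_i(h_i-w_i)$, where
$$\phi_i(t)=w_i\log\max(1+t/w_i,\,e^{-1})$$
is $e$-Lipschitz and vanishes at $0$.

By the contraction principle [21, Theorem 4.12], applying such maps coordinatewise multiplies an expected Rademacher supremum by at most $2e$. Step 3 and Lemma 7 therefore give $\mathbb EZ_{f_0}\le2e(1+C\sqrt K)$.

Changing $\sigma_i$ changes $Z_{f_0}$ by at most $2w_i$. By the bounded differences inequality, $Z_{f_0}-\mathbb EZ_{f_0}$ is sub-Gaussian with variance proxy $1$. Hence
$$\mathbb E\max_{f_0\in\mathcal N_1}Z_{f_0}\le C\sqrt K+\sqrt{2\log|\mathcal N_1|}\le C\sqrt K.$$
Together with (9), this proves the proposition. ∎

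By symmetrization, for every bounded measurable $w\ge0$ vanishing outside $B$,
$$\mathbb E\sup_{h\in\mathcal F_L}|(\mu_n-\mu)(wh)|\le C\,\Gamma(L)\sqrt{\mu(w^2)/n}.\tag{10}$$

Write $\|\lambda\|_L=\sup_{h\in\mathcal F_L}|\lambda h|$, and let $\alpha,\beta,\alpha',\beta'$ be probability measures on $B$. The first potential of $(\alpha,\beta)$ has the form $f_\rho$, so it lies in $\mathcal F_L+\mathbb R$. By (3), $S(\alpha',\beta)\ge S(\alpha,\beta)+(\alpha'-\alpha)f_\rho$. Exchanging roles gives
$$|S(\alpha,\beta)-S(\alpha',\beta')|\le\|\alpha-\alpha'\|_L+\|\beta-\beta'\|_L.\tag{11}$$
Taking $L=1/\varepsilon$ in (10) and (11) and multiplying by $\varepsilon$ proves the upper bound in Theorem 3.

## 5. Unbounded supports: proof of Theorem 1(a) and (b)

Now $c=|x-y|^p$ and (T) holds. Then $\sum_k2^{2kp}\tau_k<\infty$, so $\mu$ and $\nu$ have finite moments of order $2p$, and $c\in L^2(\mu\otimes\nu)$.

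We bound $\mathbb ER_+$ for two sampling schemes at once: independent samples, and the *diagonal scheme* in which $\nu=\mu$, $m=n$ and $Y_i=X_i$. Constants may depend on $d,p,\mu,\nu$. They depend on the integer $J$ below only when this is indicated.

**Step 1: cutting the plan.** Let $B_k=2^kB$, and fix $J\ge0$ with $\tau_{J+1}\le1/2$. Partition $\mathbb R^d\times\mathbb R^d$ into the central rectangle $B_J\times B_J$, of level $J$, and the rectangles
$$(B_k\setminus B_{k-1})\times B_k,\qquad B_{k-1}\times(B_k\setminus B_{k-1})$$
of level $k>J$. Discard those of zero $\pi$-mass; almost surely they contain no pair of sample points. For $Q=E\times F$ of level $k$, put $L_Q=2^{kp}$, $M_Q=\pi(Q)$, and
$$\varphi_Q(x)=1_E(x)\int_F\xi(x,y)\,d\nu(y),\qquad\psi_Q(y)=1_F(y)\int_E\xi(x,y)\,d\mu(x).$$
Then $\sum_Q\varphi_Q=\sum_Q\psi_Q=1$.

The probability measure $\pi|_Q/M_Q$ has marginals $\mu_Q=\varphi_Q\mu/M_Q$ and $\nu_Q=\psi_Q\nu/M_Q$. Its density with respect to $\mu_Q\otimes\nu_Q$ is
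$$\xi_Q=\frac{M_Q\,\xi}{\varphi_Q\psi_Q}=e^{f_Q\oplus g_Q-c},\qquad f_Q=f-\log\varphi_Q,\quad g_Q=g-\log(\psi_Q/M_Q).$$
Thus $f_Q,g_Q$ are potentials of $(\mu_Q,\nu_Q)$, up to normalization.

Define the empirical counterparts
$$a_Q=\mu_n\varphi_Q,\quad b_Q=\nu_m\psi_Q,\quad t_Q=a_Q\wedge b_Q,\quad\alpha_Q=\frac{\varphi_Q\mu_n}{a_Q},\quad\beta_Q=\frac{\psi_Q\nu_m}{b_Q},$$
$$R_Q=S(\alpha_Q,\beta_Q)-\alpha_Qf_Q-\beta_Qg_Q,\qquad\Delta_Q=|a_Q-M_Q|+|b_Q-M_Q|.$$
Undefined quantities will occur only with coefficient zero, and such terms are omitted. Since the weights take values in $[0,1]$,
$$\|\Delta_Q\|_{L^2}\le r_{n,m}\sqrt{M_Q(1-M_Q)}.\tag{12}$$

**Step 2: gluing.** Let $V=1+\mu_n|x|^p+\nu_m|y|^p$, so that $\|V\|_{L^2}\le C$. We claim that
$$R\le\sum_Qt_QR_Q+C\sum_Q\Delta_Q\big(L_QV+\log(1/M_Q)\big).\tag{13}$$
Since $R=\mu_nu+\nu_mv$, we have the absolutely convergent decomposition
$$R=\sum_Qt_Q(\alpha_Qu+\beta_Qv)+\sum_Q\big[(a_Q-t_Q)\alpha_Qu+(b_Q-t_Q)\beta_Qv\big].\tag{14}$$

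For the first sum, apply (3) to $(\alpha_Q,\beta_Q)$ with the pair $(f_Q+u,\,g_Q+v)$:
$$\alpha_Qu+\beta_Qv\le R_Q+\log\frac{M_Q\,\hat\pi(Q)}{a_Qb_Q}.$$
Using $a_Qb_Q\ge t_Q^2$ and $\log x\le x-1$,
$$t_Q\log\frac{M_Q\,\hat\pi(Q)}{a_Qb_Q}\le M_Q+\hat\pi(Q)-2t_Q.$$
The right sides sum to $2-2\sum_Qt_Q=\sum_Q|a_Q-b_Q|\le\sum_Q\Delta_Q$.

For the second sum, note that $\varphi_Q\le\exp(f+\sup_Fg)$. Lemma 4 therefore gives, at the sample points in $E$,
$$u\le\hat A+\sup_FA'+\log(1/\varphi_Q)\le CL_QV+\log(1/\varphi_Q).$$
By Jensen's inequality, $\alpha_Q\log(1/\varphi_Q)\le\log(1/a_Q)$. Also $a_Q-t_Q\le\Delta_Q$, and $(a_Q-t_Q)\log(M_Q/a_Q)\le(M_Q-a_Q)_+$. Hence
$$(a_Q-t_Q)\,\alpha_Qu\le\Delta_Q\big(CL_QV+\log(1/M_Q)+1\big).$$
The term with $v$ is symmetric. This proves (13).

**Step 3: rectangles of level $k>J$.** Identify $B_k$ with $B$ by dilation, so that Section 4 applies with $L=L_Q$. The functions $f_Q,g_Q$ are restrictions of elements of $\mathcal F_L+\mathbb R$. By (11),
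$$|R_Q|\le2\|\alpha_Q-\mu_Q\|_L+2\|\beta_Q-\nu_Q\|_L.$$
For $h\in\mathcal F_L$ we have $|h|\le2^pL$ and
$$a_Q(\alpha_Q-\mu_Q)h=(\mu_n-\mu)(\varphi_Qh)-(a_Q-M_Q)\,\mu_Qh.$$
The same identity holds for $\beta_Q$. Since $\mu(\varphi_Q^2)$ and $\nu(\psi_Q^2)$ are at most $M_Q\le\tau_k$, estimates (10) and (12) give
$$\mathbb E\,t_Q|R_Q|\le C\,\Gamma(2^{kp})\sqrt{\tau_k}\;r_{n,m}.\tag{15}$$

**Step 4: the central rectangle.** Let $Q=B_J\times B_J$, and write $\alpha=\alpha_Q$, $\beta=\beta_Q$ and $H=1-\xi_Q$. We show that
$$\mathbb E\,t_Q(R_Q)_+\le C_J\,r_{n,m}^2.\tag{16}$$
Let $\ell=\sup_Qc$. Every potential for marginals on $B_J$ has oscillation at most $\ell$. So every optimal density for such marginals lies in $[e^{-2\ell},e^{2\ell}]$.

Write the optimal density for $(\alpha,\beta)$ as $\xi_Qe^{z'}$, where $z'=u'\oplus v'$ and $\alpha u'=\beta v'$. Then $|z'|\le4\ell$, hence $|R_Q|\le4\ell$, and
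$$\int\xi_Q\,\omega(z')\,d\alpha\,d\beta\ge\kappa_J\int z'^2\,d\alpha\,d\beta\ge\kappa_J(\alpha u'^2+\beta v'^2).$$
The identity (4), with $(\mu_Q,\nu_Q,\alpha,\beta)$ in place of $(\mu,\nu,\mu_n,\nu_m)$, and Young's inequality give
$$R_Q\le\int H\,d\alpha\,d\beta+C_J\int\Big(\int H\,d\beta\Big)^2d\alpha+C_J\int\Big(\int H\,d\alpha\Big)^2d\beta.$$
On the event $t_Q\ge M_Q/2$, the right side is at most $C_J$ times
$$\Big|\int\varphi_QH\psi_Q\,d\mu_nd\nu_m\Big|+\int\varphi_Q\Big(\int H\psi_Q\,d\nu_m\Big)^2d\mu_n+\int\psi_Q\Big(\int H\varphi_Q\,d\mu_n\Big)^2d\nu_m .$$
The kernel $H$ is bounded, and $\int H\psi_Q\,d\nu=\int H\varphi_Q\,d\mu=0$. By a second moment computation, each of the three terms has expectation at most $C_Jr_{n,m}^2$. This remains true in the diagonal scheme, where coinciding indices add $O(1/n)$ to each average. The complementary event has probability $O(r_{n,m}^2)$ by (12). This proves (16).

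**Step 5: proof of (a).** Combine (12), (13), (15) and (16), using Cauchy–Schwarz for $\mathbb E[\Delta_QV]$. For the central rectangle use $1-M_Q\le\tau_{J+1}\le1/2$. For the others use $\sqrt M\log(1/M)\le CM^{1/4}$. We obtain
$$\limsup_{n\wedge m\to\infty}\frac{\mathbb ER_+}{r_{n,m}}\le C\sum_{k>J}\Big(\Gamma(2^{kp})\sqrt{\tau_k}+\tau_k^{1/4}\Big).$$
The series converges by (T) and $\tau_k\le C2^{-2kp}$. Letting $J\to\infty$ gives $\mathbb ER_+=o(r_{n,m})$ in both schemes. For independent samples, (5) now proves (L).

**Step 6: proof of (b).** In the diagonal scheme, $f=g=f^\mu$ by symmetry and uniqueness. As $\mathbb E|R|=2\mathbb ER_+-\mathbb ER$, we need a lower bound on $\mathbb ER$.

Let $\zeta(x)=\int\xi(x,y)\,d\mu_n(y)$. Inequality (3) with the pair $(f-\log\zeta,f)$ gives $R\ge-\mu_n\log\zeta$. By Jensen's inequality conditionally on $X_1$,
$$-\sqrt n\,\mathbb ER\le\int\sqrt n\,\log\big(1+e^{2f}/n\big)\,d\mu .$$
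The integrand tends to $0$ pointwise and is at most $e^f$.

For a unit lattice cube $I$, the cost is bounded by a constant on $I\times I$, so $(\int_Ie^fd\mu)^2\le C\pi(I\times I)\le C\mu(I)$. Applying Cauchy–Schwarz in each dyadic shell,
$$\mu e^f\le C\sum_I\sqrt{\mu(I)}\le C+C\sum_k2^{kd/2}\sqrt{\tau_k}<\infty,$$
because $2^{kd/2}\le\Gamma(2^{kp})$. Dominated convergence gives
$$\mathbb E|S(\mu_n,\mu_n)-2\mu_nf^\mu|=o(n^{-1/2}).$$
The same holds for $\nu$. Together with (a) and Lemma 4, this proves (b). ∎

## 6. Counterexamples

### 6.1 Tools

The first lemma uses the Efron–Stein argument of del Barrio and Loubes [22].

**Lemma 8.** We have $\operatorname{Var}S(\mu_n,\nu_n)\le\frac2n\int c^2d\mu\,d\nu$. Consequently, if $c\in L^2(\mu\otimes\nu)$ and $\limsup_n\sqrt n\,\mathbb ER_{n,n}=\infty$, then (2) holds.

*Proof.* The value $S(\mu_n,\nu_n)$ is the minimum of $\sum_{i,j}P_{ij}[c(X_i,Y_j)+\log(n^2P_{ij})]$ over nonnegative matrices with all row and column sums $1/n$. This remains true when observations coincide, since the potentials give a feasible matrix of the optimal product form.

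Let $P$ be optimal, and replace $X_i$ by an independent copy $X_i'$. The minimum increases by at most $\sum_jP_{ij}c(X_i',Y_j)$, whose square is at most $n^{-1}\sum_jP_{ij}c(X_i',Y_j)^2$. Integrate over $X_i'$, sum over $i$, and take expectations; the result is $n^{-1}\int c^2d\mu\,d\nu$. The $Y$-sample is symmetric. The Efron–Stein inequality gives the variance bound, and (5) with Chebyshev's inequality gives (2). ∎

**Lemma 9.** Let $n\ge2$. Suppose that $x_1,\dots,x_K$ are distinct atoms of $\mu$ and $y_1,\dots,y_K$ are distinct atoms of $\nu$, all of mass $1/n$. If $\pi(x_i,y_i)\ge7/(8n)$ for every $i$, then $\mathbb ER_{n,n}\ge K/(8n)$.

*Proof.* Let $\phi$ be the indicator of the set of those $x_i$ for which $y_i$ does not occur in the $Y$-sample. Apply (3) to $(\mu_n,\nu_n)$ with the pair $(f+\phi,g)$, and take expectations:
$$\begin{aligned}\mathbb ER&\ge\mathbb E\phi(X_1)-(e-1)\,\mathbb E[\xi(X_1,Y_1)\phi(X_1)]\\
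&=\frac Kn\Big(1-\frac1n\Big)^n-(e-1)\Big(1-\frac1n\Big)^{n-1}\sum_i\pi\big(\{x_i\}\times\{y_i\}^c\big)\\
&\ge\frac K{4n}-\frac{(e-1)K}{16n}\ \ge\ \frac K{8n}.\qquad∎\end{aligned}$$

Suppose that $\mu=\nu$ is discrete, and that $c$ is symmetric and vanishes on the diagonal. Then $f=g$, so
$$\pi(x,x')=\sqrt{\pi(x,x)\pi(x',x')}\,e^{-c(x,x')}\le\sqrt{\mu(x)\mu(x')}\,e^{-c(x,x')}.\tag{17}$$

### 6.2 Proof of Theorem 2(b)

For each $k\ge3$, take $k2^k$ points of mass $4^{-k}$. The total mass is $\sum_{k\ge3}k2^{-k}=1$. Put $a(x)=\frac12\log(8/\mu(x))$, and define a metric by $c(x,x')=a(x)+a(x')$ for $x\neq x'$.

For $\lambda<1$ we have $\mu e^{\lambda a}\le C\sum_kk2^{-k(1-\lambda)}<\infty$, so $e^{\lambda c}$ is integrable. By (17), $\pi(x,x')\le\mu(x)\mu(x')/8$ for $x\ne x'$. Lemma 9 with $n=4^k$ and $K=k2^k$ gives $\sqrt n\,\mathbb ER_{n,n}\ge k/8$. Lemma 8 finishes the proof. ∎

### 6.3 Optimality in Theorem 3

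Choose $b$ with $\sum_{j\in\mathbb Z^d\setminus\{0\}}e^{-|bj|^p}\le1/8$. Let $\mu=\nu$ be uniform on $B\cap b\varepsilon^{1/p}\mathbb Z^d$, and let $n\asymp\varepsilon^{-d/p}$ be the number of these points. For small $\varepsilon$, (17) shows that Lemma 9 applies to the cost $c/\varepsilon$ with $K=n$. Hence
$$\mathbb ES_\varepsilon(\mu_n,\nu_n)-S_\varepsilon(\mu,\nu)\ge\varepsilon/8\ge\kappa\,\varepsilon^{1-d/(2p)}n^{-1/2}.\qquad∎$$

### 6.4 Proof of Theorem 1(c) when $d\le2s$

Here $q_*=2p$. Let $\mu=\nu$ give mass $m_k=2^{-2kp}k^{-2}$ to $x_k=2^ke_1$ for $k\ge2$, and the remaining mass to $0$. The moment of order $2p$ is finite. Distinct support points satisfy $|x-x'|\ge\frac12\max(|x|,|x'|)$.

Define
$$\phi(x_k)=\tfrac14\,2^{(k-1)p}\operatorname{sign}\big(\mu_n(x_k)-\nu_n(x_k)\big)\quad\text{for }k\ge\sqrt{\log n},$$
and $\phi=0$ elsewhere. Then $|\phi(x)-\phi(x')|\le c(x,x')/2$. This difference vanishes outside the deterministic set
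$$G_n=\{(x,x'):x\ne x',\ \max(|x|,|x'|)\ge2^{\sqrt{\log n}}\}.$$
Inequality (3) with the pair $(f+\phi,g-\phi)$ gives
$$\mathbb ER_{n,n}\ge\mathbb E(\mu_n-\nu_n)\phi-\int_{G_n}e^{c/2}d\pi .$$
By (17) and $\sum_k\sqrt{m_k}<\infty$, the last integral is at most $C\exp(-\kappa2^{p\sqrt{\log n}})=o(1/n)$.

If $nm_k\ge1$, comparison of second and fourth moments gives $\mathbb E|\mu_n(x_k)-\nu_n(x_k)|\ge\kappa\sqrt{m_k/n}$. This applies to all $2\le k\le\kappa\log n$. Thus
$$\sqrt n\,\mathbb ER_{n,n}\ge\kappa\sum_{\sqrt{\log n}\le k\le\kappa\log n}\frac1k-o(1)\longrightarrow\infty,$$
and Lemma 8 applies. ∎

### 6.5 Proof of Theorem 1(c) when $d>2s$

Here $q_*=pd/s>2p$. If $p\le2$, put $\vartheta=1$ and $\bar c(x,x')=|x-x'|^p$. If $p>2$, put $\vartheta=2$ and
$$\bar c(x,x')=|2x'-x|^p+|x|^p-2|x'|^p.$$
In both cases $\bar c(x,x)=0$, and $c(x,\vartheta x')-\bar c(x,x')$ is a function of $x$ plus a function of $x'$.

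**The measures.** Let $\ell_k=100^k$. On the ball of radius $\ell_k/100$ about $\ell_ke_1$ we have
$$\bar c(x,x')\ge\kappa\,\ell_k^p\,(|x-x'|/\ell_k)^s.$$
For $p>2$ this follows from $\nabla^2|x|^p\succeq p|x|^{p-2}\,\mathrm{Id}$. For large $k$, this ball therefore contains at least $\kappa(\ell_k^p/k^2)^{d/s}$ points with $\bar c\ge k^2$ between distinct points.

Put $N_k=\lfloor\kappa k^{-1}(\ell_k^p/k^2)^{d/s}\rfloor$, and choose a set $Z_k$ of $kN_k$ such points. For all $k\ge k_0$, with $k_0$ large, let $\mu$ give mass $N_k^{-2}$ to each point of $Z_k$. Place the remaining mass at $0$. Let $\nu$ be the image of $\mu$ under $x\mapsto\vartheta x$. Since $\mu(Z_k)=k/N_k\le Ck^C\ell_k^{-q_*}$, all moments of order $q<q_*$ are finite.

Write $P(x,x')$ for the $\pi$-mass of $(x,\vartheta x')$, and regard it as a flow from $x$ to $x'$. Both marginals of $P$ equal $\mu$. Hence the flow out of any set equals the flow into it.

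**Flow between scales.** Let $U_k=\bigcup_{j\ge k}Z_j$, and let $\lambda_k$ be the flow out of $U_k$. Take $x,x'\in U_k$ and support points $w,w'\notin U_k$, and put $y=\vartheta x'$. The product form of $\pi$ gives
$$\frac{P(x,w)P(w',x')}{P(x,x')P(w',w)}=\exp\big(|x-y|^p+|w'-\vartheta w|^p-|x-\vartheta w|^p-|y-w'|^p\big).$$
Both $|w'|$ and $|\vartheta w|$ are at most $\ell_k/40$. Let $a\ge b\ge0.99\,\ell_k$ be the larger and the smaller of $|x|,|y|$. The unit vectors $x/|x|$ and $y/|y|$ differ by at most $1/25$, so
$$|x-y|\le a-b+b/25\le a-\ell_k/40.$$
One of the distances $|x-\vartheta w|$, $|y-w'|$ is at least $a-\ell_k/40$, and the other is at least $\ell_k/2$. The exponent is therefore at most $(\ell_k/20)^p-(\ell_k/2)^p$.

Multiplying by the denominator and summing over the four points gives $\lambda_k^2\le e^{-\kappa\ell_k^p}$. The flow into $Z_k$ is at most $\lambda_k+\lambda_{k+1}$, which is at most $e^{-k^2}$ for large $k$.

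**Flow within a scale.** Write $P(x,x')=a_xb_{x'}e^{-\bar c(x,x')}$ with positive $a_x,b_{x'}$. Order $Z_k$ so that $b_x$ is nondecreasing. If $x'$ precedes $x$, then
$$P(x,x')\le P(x,x)e^{-k^2}\le e^{-k^2}.$$
So the flow into any initial segment of $Z_k$ is at most $(|Z_k|^2+1)e^{-k^2}$. The same bound then holds for the flow out of it.

Flow out of a point $x\in Z_k$ either goes to an earlier point or leaves the initial segment ending at $x$. Since $N_k\le e^{Ck}$, for large $k$ we get
$$\sum_{x'\ne x}P(x,x')\le(|Z_k|^2+|Z_k|+1)\,e^{-k^2}\le\frac1{8N_k^2}.$$
Lemma 9 with $n=N_k^2$ and $K=kN_k$ gives $\sqrt n\,\mathbb ER_{n,n}\ge k/8$. Lemma 8 yields (2). ∎
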